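# Counting smooth Schubert varieties of classical type with one succession rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richmond and Slofstra computed the generating series of smooth and rationally smooth Schubert varieties in types $A$, $B$, $C$ and $D$. We give a short proof of their theorem. The rationally smooth elements form a forest whose branching rule is the same in every type and has a one-line solution. We find the roots of the forest by counting the reflections below an element. Beyond textbook facts, we use only the Carrell–Peterson criterion and Deodhar's inequality.

## 1. Introduction

Work over an algebraically closed field. Let $A(t)$, $B(t)$, $C(t)$, $D(t)$ be the series whose coefficient of $t^n$ is the number of smooth Schubert varieties in the full flag variety of type $A_n$, $B_n$, $C_n$, $D_n$ respectively. Let $BC(t)$ count the rationally smooth Schubert varieties of type $B_n$, equivalently $C_n$. The series $D(t)$ starts at $n=3$. The others start at $n=0$ with constant term $1$.

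**Theorem 1** (Richmond–Slofstra [RS17]). *Each of these five series equals*
$$\frac{P(t)+Q(t)\sqrt{1-4t}}{(1-t)^2(1-6t+8t^2-4t^3)},$$
*with $P$ and $Q$ as follows.*

| | $P$ | $Q$ |
|---|---|---|
| $A$ | $(1-4t)(1-t)^3$ | $t(1-t)^2$ |
| $B$ | $(1-5t+5t^2)(1-t)^3$ | $(2t-t^2)(1-t)^3$ |
| $C$ | $1-7t+15t^2-11t^3-2t^4+5t^5$ | $t-t^2-t^3+3t^4-t^5$ |
| $D$ | $(-4t+19t^2+8t^3-30t^4+16t^5)(1-t)^2$ | $(4t-15t^2+11t^3-2t^5)(1-t)$ |
| $BC$ | $1-8t+23t^2-29t^3+14t^4$ | $2t-6t^2+7t^3-2t^4$ |

**Previous proofs.** Type $A$ is due to Haiman [Ha]. It was reproved by Bousquet-Mélou and Butler [BMB] with the kernel method, and by Gilboa and Lapid [GL] with decorated Dyck paths.

For the other four series, the only proof I know of is that of [RS17], and the recent literature [OR, AR, HLL] still refers to its method. That proof has three layers.

1. It imports from [RS16] the existence of complete Billey–Postnikov decompositions and the classification of rationally smooth Grassmannian Schubert varieties. These rest on [Bi, BP].
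2. It constructs a bijection with labelled staircase diagrams (Sections 2–6 of [RS17]).
3. It counts these diagrams type by type, passing from elementary to fully supported to arbitrary diagrams (Sections 7–10).

**What is new.** The proof below uses none of these layers, and no pattern avoidance criterion. It has two new ingredients. The first is a succession rule common to all classical types, together with its explicit solution (Section 3). The second is a direct determination, from a single inequality, of the elements that the rule does not produce (Section 4). The equivalence of smoothness and rational smoothness in types $A$ and $D$ comes out of the argument and is not assumed.

**Borrowed ideas.** Deleting the largest entry from a decreasing tail of $w$ or $w^{-1}$ goes back to Gasharov [Ga] and Billey [Bi], who used it to factor Poincaré polynomials. The length of the final monotone run is also tracked in [BMB]. A similar count of reflections is used in type $A$ in [GL, §2]. Lemma 2 is the easy direction of [RS16, Theorem 3.3], and we include its proof. In types $B$ and $C$, the elements $\sigma_n$ and $\tau_k$ below correspond to entries of the table in [RS16, Theorem 3.8]. For succession rules in general, see [We].

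## 2. Notation and standard facts

### The groups

Let $W_n$ be the Weyl group of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$. In type $A$ it is $S_n$. In types $B$ and $C$ it is the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. We write $w$ as its *window* $[w(1),\dots,w(n)]$. In type $D$ the window must have an even number of negative entries.

We regard $W_{n-1}$ as the stabiliser of $n$ in $W_n$. The group $W_0$ consists of the empty window. The longest element of $W_n$ is $\omega_n$.

Let $(i,j)$ be the reflection exchanging $i\leftrightarrow j$ and $-i\leftrightarrow -j$. The generators are $s_i=(i,i+1)$ for $1\le i<n$, together with $s_0=(-1,1)$ in types $B,C$ and $s_0=(-1,2)$ in type $D$. In type $D$ we write $w^*$ for the conjugate of $w$ by $(-1,1)$. This is the diagram automorphism exchanging $s_0$ and $s_1$.

We use the basic properties of the length $\ell$ and the Bruhat order [BB, Chapters 2 and 8]. In particular, the elements $\le w$ are the products of subwords of a reduced word for $w$. Also, for $1\le i<j$ we have $w\cdot(i,j)<w$ exactly when $w(i)>w(j)$.

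Every $w\in W_n$ factors as $w=v_{n,a}\,u$, where $a=w(n)$, $u\in W_{n-1}$, and the lengths add. The coset representatives $v_{n,a}$ have the following reduced words, for $1\le k\le n$:
$$
\begin{aligned}
v_{n,k}&=s_ks_{k+1}\cdots s_{n-1},\\
v_{n,-k}&=s_{k-1}\cdots s_1s_0s_1\cdots s_{n-1} &&\text{(types } B,C),\\
v_{n,-1}&=s_0s_2\cdots s_{n-1},\qquad v_{n,-k}=s_{k-1}\cdots s_2s_1s_0s_2\cdots s_{n-1}\quad(k\ge2) &&\text{(type } D).
\end{aligned}\tag{1}
$$
Put $c_n=v_{n,-n}$. In types $B,C$ it negates $n$. In type $D$ it is defined for $n\ge2$ and negates $1$ and $n$. We have $\omega_n=c_n\omega_{n-1}$. The length of $c_n$, which is $2n-1$ in types $B,C$ and $2n-2$ in type $D$, equals the number of reflections that move $n$.

### The varieties

Let $G$ be the corresponding classical group and $\mathcal B$ a Borel subgroup. Call $w$ *(rationally) smooth* if $X(w)=\overline{\mathcal Bw\mathcal B}/\mathcal B$ is. Smooth implies rationally smooth. Both properties are unchanged by the inclusion $W_{n-1}\subset W_n$ and by $w\mapsto w^*$. They are also unchanged by $w\mapsto w^{-1}$, since they can be tested on $\overline{\mathcal Bw\mathcal B}$.

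Let $T(w)$ be the set of reflections $\le w$. We quote two results, valid for all Weyl groups (see also [BL]).

* **Deodhar's inequality** [Ca, Dy]. For every $w$, we have $|T(w)|\ge\ell(w)$.
* **The Carrell–Peterson criterion** [Ca]. An element $w$ is rationally smooth if and only if $\sum_{x\le w}q^{\ell(x)}$ is palindromic. In that case $|T(w)|=\ell(w)$.

In particular, types $B$ and $C$ have the same rationally smooth elements.

For a set $J$ of generators, let $W_J$ and $P_J$ be the parabolic subgroups it defines, and let $X^J(v)\subseteq G/P_J$ be the Schubert variety of $v$.

**Lemma 2.** *Let $v$ be the shortest element of $vW_J$, and let $u\in W_J$. Suppose every generator in $J$ that occurs in $v$ is a left descent of $u$. Then $X(vu)$ is a Zariski-locally trivial bundle over $X^J(v)$ with fibre $X(u)$.*

*Proof.* Let $I$ be the set of generators occurring in $v$. By hypothesis, $X(u)\subseteq P_J/\mathcal B$ is stable under $P_{I\cap J}$. Hence the projection $G/\mathcal B\to G/P_J$ makes $P_I\cdot X(u)$ a locally trivial bundle with fibre $X(u)$ over $P_I/P_{I\cap J}$. This base contains $X^J(v)$. The part of the bundle over $X^J(v)$ is closed, irreducible and $\mathcal B$-stable. It contains $vu\mathcal B$ and has dimension $\ell(v)+\ell(u)=\ell(vu)$, so it is $X(vu)$. ∎

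When the base is $\mathbb P^k$ we get the following.

**Corollary 3.** *Let the generators $r_1,\dots,r_k$ form a path of simple edges in the Dynkin diagram. Suppose $r_1$ does not occur in $u$, and $r_2,\dots,r_k$ are left descents of $u$. Then $r_k\cdots r_1u$ is (rationally) smooth if and only if $u$ is.*

## 3. The succession rule

Call $y\in W_{n+1}$ a *right extension* of $u\in W_n$ if its window is obtained from that of $u$ by inserting $n+1$, and the entries after $n+1$ are decreasing. There may be no such entries. Call $y$ a *left extension* of $u$ if $y^{-1}$ is a right extension of $u^{-1}$. In either case we say that $y$ is an *extension*, that $y$ is a *child* of $u$, and that $u$ is a *parent* of $y$.

A right extension with $k$ entries after $n+1$ equals $us_ns_{n-1}\cdots s_{n+1-k}$, where $s_{n-1},\dots,s_{n+1-k}$ are right descents of $u$. So by Corollary 3 and inversion,
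$$\text{a child is (rationally) smooth if and only if its parent is.}\tag{2}$$

For $u\in W_n$, let $p(u)$ be the length of the longest decreasing suffix of its window that does not contain the entry $+n$. The *label* of $u$ is the pair $(p(u),p(u^{-1}))$. For example, the extension $[1]\in W_1$ has label $(0,0)$.

**Lemma 4.** *Every extension has exactly one parent. If $u\in W_n$, $n\ge1$, has label $(p,q)$, then its children have the labels*
$$(0,0),\qquad (1,1),(2,1),\dots,(p,1),\qquad (1,1),(1,2),\dots,(1,q),$$
*with one further child, labelled $(p+1,q+1)$, when $u$ is itself an extension.*

*Proof.* Call an element *two-sided* if it is both a right and a left extension. Let $y\in W_{n+1}$ be two-sided, with $k$ entries after $n+1$ in $y$ and $k'$ entries after $n+1$ in $y^{-1}$. Then $n+1-k'=y(n+1)\le n+1-k$. By symmetry $k=k'$, so $y$ ends with $n+1,n,\dots,n+1-k$. Conversely, any window ending in this way is two-sided, and on either side its parent is obtained by deleting $n+1$. So parents are unique.

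A decreasing suffix of $u$ that contains $n$ begins with $n$ and has $p+1$ entries. So the right extensions of $u$ are the elements $y_k$ with $k$ entries after $n+1$, for $0\le k\le p$, together with $y_{p+1}$ if $u$ is a right extension. The label of $y_0$ is $(0,0)$.

Let $k\ge1$. Then $p(y_k)=k$. The window of $y_k^{-1}$ is obtained from that of $u^{-1}$ by raising by one all absolute values $\ge n+1-k$, which preserves relative order, and then appending $n+1-k$.

* If $k\le p$, then $u^{-1}(n)\le n-k$. So $y_k^{-1}$ ends with an ascent, and the label of $y_k$ is $(k,1)$.
* If $k=p+1$, then $u^{-1}(n)=n+1-k$. So the appended entry prolongs the decreasing suffix, and the label of $y_k$ is $(p+1,q+1)$.

Left extensions are described symmetrically. It remains to see where the two lists overlap. By the first paragraph, $y_k$ is two-sided exactly when $k=0$, or $k\ge1$ and $u$ ends with $n,\dots,n+1-k$. The latter means that $u$ is two-sided and $k=p+1$. So the lists share the child labelled $(0,0)$, share the child labelled $(p+1,q+1)$ when both have one, and share nothing else. ∎

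Let $F_{p,q}$ count the descendants of an extension labelled $(p,q)$, giving weight $t^m$ to generation $m$ and weight $1$ to the element itself. By Lemma 4,
$$F_{p,q}=1+t\Big(F_{0,0}+F_{p+1,q+1}+\sum_{j=1}^pF_{j,1}+\sum_{j=1}^qF_{1,j}\Big).\tag{3}$$
Let $\gamma=(1-\sqrt{1-4t})/(2t)$ be the Catalan series. It satisfies $t\gamma^2=\gamma-1$, or equivalently $\sum_{m\ge0}(t\gamma)^m=\gamma$. Put
$$Z=\frac1{2-2t-\gamma}.$$

**Lemma 5.** $F_{p,q}=(\gamma^p+\gamma^q-\gamma)\,Z$.

*Proof.* The equations (3) determine the series coefficient by coefficient, so it suffices to check the formula. Substitute it into the right side of (3) and divide by $Z$. The result is
$$2-\gamma+t\sum_{j=2}^{p+1}\gamma^j+t\sum_{j=2}^{q+1}\gamma^j.$$
Since $t\gamma^j=\gamma^{j-1}-\gamma^{j-2}$, this telescopes to $\gamma^p+\gamma^q-\gamma$. ∎

## 4. The seeds

A *seed* is a rationally smooth element of some $W_n$, $n\ge1$, that is not an extension. By (2) and Lemma 4, the rationally smooth elements of $W_1,W_2,\dots$ form a forest. Its roots are $[1]$ and the seeds, and an element is smooth exactly when its root is.

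We need the following elements of $W_n$.

* In types $B,C,D$, let $\sigma_n=c_n\cdot[n-1,\dots,1]$. This is $[n-1,\dots,2,1,-n]$ in types $B,C$ and $[n-1,\dots,2,-1,-n]$ in type $D$.
* In types $B,C$, let $\tau_k=v_{n,-k}\,\omega_{n-1}=[-1,\dots,-(k-1),-(k+1),\dots,-n,-k]$ for $1\le k<n$.
* In type $D$, for $2\le i,j\le n$, let $\rho_{i,j}$ have $-j$ in position $i$, and the numbers in $\{n,\dots,3,2,-1\}\setminus\{j\}$ in decreasing order elsewhere. Note that $\rho_{n,n}=\sigma_n$.
* For $y\in W_k$ with $k<n$, let $[n,\dots,k+1,y]$ be the window of $y$ preceded by $n,n-1,\dots,k+1$.

**Proposition 6.** *Type $A$ has no seeds. In the other types, the seeds in $W_n$ are the following elements $w$ and their inverses.*

| type | $w$ | $(w(n),w^{-1}(n))$ | label | smooth? |
|---|---|---|---|---|
| $B,C$ | $\omega_n$ $(n\ge1)$ | $(-n,-n)$ | $(n,n)$ | in $B$ and $C$ |
| $B,C$ | $\sigma_n$ $(n\ge2)$ | $(-n,-n)$ | $(n,n)$ | in $B$ only |
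| $B,C$ | $\tau_k$ $(1\le k<n)$ | $(-k,-(n-1))$ | $(1,n-k)$ | in $C$ only |
| $D$ | $\omega_n$ $(n\ge2)$ | $(-n,-n)$ | $(n,n)$ | yes |
| $D$ | $\sigma_n$ $(n\ge3)$ | $(-n,-n)$ | $(n,n-1)$ | yes |
| $D$ | $\rho_{i,j}$ $(2\le i,j<n)$ | $(-1,1)$ | $(n-i,n-j)$ | yes |
| $D$ | $[n,\dots,k+1,y]^*$ with $y=\omega_k$ $(1\le k<n)$ or $y=\sigma_k$ $(3\le k<n)$ | $(-k,-1)$ | $(n-1,n-k)$ | yes |

*The involutions in the table are $\omega_n$, $\tau_{n-1}$, the element $\sigma_n$ in types $B,C$, and the element with $k=1$ in the last row. There are no other coincidences among the listed elements and their inverses.*

The labels and the last two assertions can be read from the windows and from the following description of the inverses.

* $\tau_k^{-1}$ ends with $-n,-k,\dots,-(n-1)$.
* In type $D$, $\sigma_n^{-1}=\sigma_n^*=[-(n-1),n-2,\dots,1,-n]$.
* For $i,j<n$, the window of $\rho_{i,j}^{-1}$ has a negative entry in position $j$, followed by decreasing positive entries.
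* The inverse of an element in the last row ends with $-n,n-k,\dots,2,-1$.

None of the listed elements is an extension. Indeed, $+n$ occurs in $w$ or $w^{-1}$ only in the window of $\rho_{i,j}$, and there the entries after it are not decreasing.

It remains to prove that the list is complete and to verify the last column.

### 4.1. The list is complete

The cases $n=1$, and $n=2$ in type $D$, are immediate. So assume $n\ge2$, and $n\ge3$ in type $D$. Abbreviate $x_a=v_{n-1,a}$.

Let $w\in W_n$ be a seed, and let $N$ be the number of reflections in $T(w)$ that move $n$. If $u'\in W_{n-1}$ and $u'\le w$, then $T(u')$ is a subset of $T(w)$ consisting of reflections that fix $n$. Since $|T(u')|\ge\ell(u')$ and $|T(w)|=\ell(w)$, we get
$$\ell(u')+N\le\ell(w)\qquad\text{for all }u'\in W_{n-1}\text{ with }u'\le w.\tag{$\star$}$$
As $w$ is not an extension, $w(n)\ne n$. This leaves two cases.

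**Case 1: $w(n)=-n$.** Write $w=c_nu$ with $u\in W_{n-1}$. By (1), the word for $c_n$ contains as subwords all $\binom n2$ reflections $(i,j)$ with $1\le i<j\le n$. It also contains the $n$ reflections $(-j,j)$ in types $B,C$, and the $n-1$ reflections $(-1,j)$ in type $D$. Hence $\ell(w)=|T(w)|\ge\binom{n-1}2+\ell(c_n)$, that is, $\ell(u)\ge\binom{n-1}2$.

*Case 1a: no $c_j$ is $\le u$.* Then $s_0$ does not occur in $u$, or the type is $D$ and $s_1$ does not occur. So $u$ or $u^*$ lies in $S_{n-1}$, and by the length bound it equals $[n-1,\dots,1]$. Thus $w=\sigma_n$, or the type is $D$ and $w=\sigma_n^*=\sigma_n^{-1}$.

*Case 1b: some $c_j$ is $\le u$.* Take $j$ maximal. We show that $w=\omega_n$.

Let $1\le i\le j$, with $i\ge2$ in type $D$. Then $c_nc_i\le w$, and $c_nc_i$ negates exactly $i$ and $n$. Exchanging its entries $-i>-n$ shows that $(-i,n)\le w$. So $T(w)$ contains every reflection that moves $n$, except possibly the $(-i,n)$ with $j<i<n$. Therefore
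$$N\ge\ell(c_n)-(n-1-j).$$

Write $u=x_az$ with $z\in W_{n-2}$. If $z'\in W_{n-2}$ and $z'\le u$, then $c_{n-1}z'\le w$. Apply $(\star)$ to this element. Since $\ell(c_{n-1})-(n-1-j)=\ell(x_{-j})$, we get
$$\ell(x_{-j})+\ell(z')\le\ell(x_a)+\ell(z).\tag{4}$$
Taking $z'=z$ gives $a\le-j$. The word for $x_a$ then begins with $c_{|a|}$, so $a=-j$ by the maximality of $j$.

Every generator $s$ of $W_{n-2}$ occurs in $x_{-j}$, so we may take $z'=sz$ in (4). This shows that $s$ is a left descent of $z$. Hence $z=\omega_{n-2}$. If $j=n-1$, then $w=c_nc_{n-1}\omega_{n-2}=\omega_n$, as claimed.

Otherwise $c_{n-2}\le z\le u$ forces $j=n-2$, and
$$w=c_ns_{n-2}c_{n-1}\omega_{n-2}=s_{n-2}\,\omega_n.$$
The elements covered by $w$ correspond to the elements covering $s_{n-2}$, namely $ss_{n-2}$ and $s_{n-2}s$ for the generators $s\ne s_{n-2}$. There are at least $n+1$ of these, because $s_{n-2}$ commutes with neither $s_{n-3}$ nor $s_{n-1}$. But $W_n$ has only $n$ elements of length one. This contradicts palindromicity.

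**Case 2: $|w(n)|<n$.** Put $a=w(n)$ and $b=w^{-1}(n)$. Inverting $w$ if necessary, assume $\ell(x_b)\le\ell(x_a)$. Write $w=u\,v_{n,b}^{-1}$ with $u\in W_{n-1}$. Since $v_{n,b}=x_bs_{n-1}$, we have $u(n-1)=a$. So $u=x_az$ with $z\in W_{n-2}$, and
$$w=x_a\,z\,s_{n-1}\,x_b^{-1}$$
with lengths adding. By the subword property,
$$(i,n)=x_i\,s_{n-1}\,x_i^{-1}\le w\qquad\text{whenever }x_i\le x_a\text{ and }x_i\le x_b.\tag{5}$$
By (1), we have $x_b\le x_a$ unless the type is $D$ and $\{a,b\}=\{1,-1\}$.

*Case 2a: $x_b\le x_a$.* By (1), the number of $i$ with $x_i\le x_b$ is $\ell(x_b)+1$, except in type $D$ with $b\le-2$, where it is $\ell(x_b)+2$. By (5), $N$ is at least this number. Since $\ell(w)=\ell(u)+\ell(x_b)+1$, inequality $(\star)$ with $u'=u$ rules out the exception. With $u'=us$, it shows that every generator $s$ occurring in $x_b$ is a right descent of $u$. There are three possibilities.

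* Suppose $b>0$. Then $u(b)>\dots>u(n-1)$, so $w$ is a right extension of $u$, a contradiction. This settles type $A$.
* Suppose $b=-k<0$ in types $B,C$. Then every generator of $W_{n-1}$ occurs in $x_b$. So $u=\omega_{n-1}$ and $w=\tau_k^{-1}$.
* Suppose $b=-1$ in type $D$. Then $w^*=u^*s_{n-1}\cdots s_1$ begins with $n$ and is decreasing. Write $w^*=[n,\dots,k+1,y]$ with $k\ge1$ minimal. Then $y$ is decreasing, and it is rationally smooth by (2). If $k=1$, then $y=\omega_1$. If $k\ge2$, minimality forces $y(k)=-k$. Then $y=\omega_2$ for $k=2$, and Case 1 gives $y\in\{\omega_k,\sigma_k,\sigma_k^{-1}\}$ for $k\ge3$. Since $\sigma_k^{-1}$ is not decreasing, $w$ is in the last row of the table.

*Case 2b: the type is $D$ and $\{a,b\}=\{1,-1\}$.* Inverting if necessary, assume $b=1$ and $a=-1$. Then
$$w=us_{n-1}\cdots s_1=[n,u(1),\dots,u(n-1)],\qquad u(n-1)=-1.$$
By (5) we have $N\ge n-2$, so $(\star)$ gives $\ell(u')\le\ell(u)+1$.

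Multiply $u$ on the right by $s_{n-2},\dots,s_1$ in turn, skipping each factor that would lower the length. The result is an element $u'\le w$ of $W_{n-1}$. When the turn of $s_m$ comes, position $m$ holds $u(m)$ and position $m+1$ holds the largest of $u(m+1),\dots,u(n-1)$. So $\ell(u')-\ell(u)$ is the number of entries of $u$ that have a larger entry somewhere to their right. There is therefore at most one such entry.

By parity, $u$ has a negative entry $-j\le-2$. It lies to the left of $-1$, so it is that one entry. The other entries decrease, and hence $w=\rho_{i,j}$ with $2\le i,j<n$.

### 4.2. Smoothness

We now verify the last column of the table. This also shows that every listed element is rationally smooth, and hence a seed. The variety $X(\omega_n)=G/\mathcal B$ is smooth.

**Type $D$.** For $2\le i,j\le n$ we have
$$\rho_{i,j}=(s_{j-1}\cdots s_2s_0)\cdot u,\qquad u=[1,n,n-1,\dots,2]\cdot s_1s_2\cdots s_{i-1}.$$
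The element $[1,n,\dots,2]$ is the longest element of $\langle s_2,\dots,s_{n-1}\rangle$, so it is smooth. By Corollary 3, $u^{-1}$ is smooth, and hence so is $u$. The values $n,\dots,2$ appear in decreasing order in $u\in S_n$, so $s_2,\dots,s_{n-1}$ are left descents of $u$. By Corollary 3 again, $\rho_{i,j}$ is smooth. This includes $\sigma_n=\rho_{n,n}$.

The elements in the last row are smooth by (2), since $\omega_k$ and $\sigma_k$ are smooth and have decreasing windows.

**Types $B$ and $C$.** Give the standard representation the basis $e_{\pm1},\dots,e_{\pm n}$, together with $e_0$ in type $B$. The invariant form is $\xi_0^2+\sum_{i>0}\xi_i\xi_{-i}$ in type $B$ and $\sum_{i>0}\xi_i\wedge\xi_{-i}$ in type $C$. The group $\mathcal B$ fixes the flag defined by $e_n,e_{n-1},\dots$.

Both $\tau_k$ and $\sigma_n$ have the form $vu$ with $u$ the longest element of some $W_J$. By Lemma 2, such an element is smooth exactly when $X^J(v)$ is.

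For $\tau_k=v_{n,-k}\,\omega_{n-1}$, the variety $X^J(v)$ consists of the isotropic lines in the span of the $e_i$ with $i\ge-k$. In type $C$ this is a projective space. In type $B$ it is the irreducible quadric $\xi_0^2+\sum_{i=1}^k\xi_i\xi_{-i}=0$, which is singular at $e_n$ because $k<n$.

For $\sigma_n=s_{n-1}\cdots s_1s_0\cdot[n,\dots,1]$, the variety $Y=X^J(v)$ is irreducible of dimension $n$. It consists of the maximal isotropic subspaces that meet $L=\langle e_1,\dots,e_n\rangle$ in dimension at least $n-1$. A subspace near $L$ has a basis
$$e_i+\eta_ie_0+\sum_{j=1}^nM_{ij}e_{-j}\qquad(1\le i\le n),$$
with no $\eta$ in type $C$. The condition defining $Y$ is that the matrix $(\eta\mid M)$ has rank at most one.

* In type $C$, isotropy means that $M$ is symmetric. For $n\ge2$, the symmetric matrices of rank at most one form a cone that is not a linear space. So $Y$ is singular.
* In type $B$, the subspaces with $M=-\eta\eta^{\mathsf T}$ are isotropic and form a closed copy of $\mathbb A^n$ in this chart of $Y$. By dimension they fill the chart, so $Y$ is smooth at $L$. A nonempty singular locus would be closed and $\mathcal B$-stable, and so would contain $L$. Hence $Y$ is smooth.

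This proves Proposition 6. ∎

## 5. Proof of Theorem 1

We add up the trees of the forest. By Lemma 4, the descendants of a seed labelled $(p,q)$ are counted by
$$F^\circ_{p,q}=F_{p,q}-tF_{p+1,q+1}.$$
In every row of the table except that of $\tau_k$, raising $n$ by one with the other parameters fixed raises both entries of the label by one. So the sum over $n$ telescopes:
$$\sum_{m\ge0}t^mF^\circ_{p+m,\,q+m}=F_{p,q}.\tag{6}$$

**Type $A$.** The only root is $[1]$, which has rank $0$. Hence
$$A(t)=F_{0,0}=(2-\gamma)Z.$$

**Types $B$, $C$ and $BC$.** From now on an element of $W_n$ has weight $t^n$. By (6) and (3), the empty window, the tree of $[1]$ and the trees of the $\omega_n$ together contribute
$$1+tF_{0,0}+tF_{1,1}=F_{0,0}=A(t).$$
In type $B$ we add the trees of the $\sigma_n$, which gives
$$B(t)-A(t)=t^2F_{2,2}=t^2(2\gamma^2-\gamma)Z.$$

In type $C$ we add instead the trees of the $\tau_k^{\pm1}$. For each $d=n-k\ge1$ and each $n>d$, there are two such seeds, or one if $d=1$. Lemma 5 gives $F^\circ_{1,d}=F^\circ_{d,1}=\big(\gamma^{d-1}+1-(1-t)\gamma\big)Z$. Therefore
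$$C(t)-A(t)=\frac{t^2}{1-t}\Big(2\sum_{d\ge1}t^{d-1}F^\circ_{1,d}-F^\circ_{1,1}\Big)=t^2\Big(\gamma+\frac{2t}{(1-t)^2}\Big)Z.$$

For rational smoothness we add both families, so
$$BC(t)=B(t)+C(t)-A(t).$$

**Type $D$.** The groups $W_1$ and $W_2$ contribute $t+4t^2$, which $D(t)$ omits. Take the tree of $[1]$ and then the four rows of the table in order, including inverses. For the $\rho_{i,j}$, put $d=|i-j|$ and sum over $\min(i,j)\ge2$. By (6),
$$
\begin{aligned}
t+4t^2+D(t)={}&tF_{0,0}+t^2F_{2,2}+2t^3F_{3,2}+\frac{2t^3}{1-t}\Big(F_{1,1}+2\sum_{d\ge1}t^dF_{d+1,1}\Big)\\
&+\Big(t^2F_{1,1}+2t^3F_{2,1}+4\sum_{k\ge3}t^{k+1}F_{k,1}\Big).
\end{aligned}
$$
Since $F_{k,1}=\gamma^kZ$, both sums are geometric. The two expressions in large parentheses equal $(2\gamma^2-\gamma)Z$ and $(t^2\gamma+2t^3\gamma^2+4t^4\gamma^4)Z$. Reducing with $t\gamma^2=\gamma-1$ gives
$$t+4t^2+D(t)=\frac{(7t-9t^2+2t^3+2t^4)\gamma-6t+2t^2}{1-t}\,Z.$$

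**The closed forms.** The identities $t\gamma^2=\gamma-1$ and $\gamma Z=(2-2t)Z-1$ put each series in the form $U+2VZ$, with $U$ and $V$ rational:

| | $U$ | $V$ |
|---|---|---|
| $A$ | $1$ | $t$ |
| $B$ | $(1-t)^2$ | $t(1-t)(2-t)$ |
| $C$ | $1-t^2$ | $t+t^2-t^3+t^3/(1-t)^2$ |
| $D$ | $(-8t+6t^2+2t^3-2t^4)/(1-t)$ | $(4t-15t^2+11t^3-2t^5)/(1-t)$ |

Let $K=1-6t+8t^2-4t^3$. Since $(1-4t)-(1-2t)^4=4tK$, we have
$$2Z=\frac{4t}{\sqrt{1-4t}-(1-2t)^2}=\frac{(1-2t)^2+\sqrt{1-4t}}{K}.$$
So each of these four series has the form stated in Theorem 1, with
$$P=(1-t)^2\big(UK+(1-2t)^2V\big),\qquad Q=(1-t)^2V.$$
Expanding gives the rows $A$, $B$, $C$ and $D$ of the theorem. The row $BC$ is row $B$ plus row $C$ minus row $A$. ∎

## References

[AR] F. A. Azam and E. Richmond, *Staircase diagrams, pattern avoidance, and smooth permutations*, arXiv:2609.33015.

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

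[Bi] S. Billey, *Pattern avoidance and rational smoothness of Schubert varieties*, Adv. Math. 139 (1998), 141–156.

[BL] S. Billey and V. Lakshmibai, *Singular Loci of Schubert Varieties*, Birkhäuser, 2000.

[BMB] M. Bousquet-Mélou and S. Butler, *Forest-like permutations*, Ann. Comb. 11 (2007), 335–354.

[BP] S. Billey and A. Postnikov, *Smoothness of Schubert varieties via patterns in root subsystems*, Adv. Appl. Math. 34 (2005), 447–466.

[Ca] J. B. Carrell, *The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties*, Proc. Sympos. Pure Math. 56, Part 1 (1994), 53–61.

[Dy] M. Dyer, *The nil Hecke ring and Deodhar's conjecture on Bruhat intervals*, Invent. Math. 111 (1993), 571–574.

[Ga] V. Gasharov, *Factoring the Poincaré polynomials for the Bruhat order on $S_n$*, J. Combin. Theory Ser. A 83 (1998), 159–164.

[GL] S. Gilboa and E. Lapid, *Some combinatorial results on smooth permutations*, arXiv:1912.04725.

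[Ha] M. Haiman, unpublished manuscript on the enumeration of smooth Schubert varieties, 1992.

[HLL] J. Hong, D. Lee and E. Lee, *Tangent spaces of smooth Schubert varieties*, arXiv:2612.16949.

[OR] S. Oh and E. Richmond, *Coxeter groups and Billey–Postnikov decompositions*, arXiv:2409.03096.

[RS16] E. Richmond and W. Slofstra, *Billey–Postnikov decompositions and the fibre bundle structure of Schubert varieties*, Math. Ann. 366 (2016), 31–55; arXiv:1408.0084.

[RS17] E. Richmond and W. Slofstra, *Staircase diagrams and enumeration of smooth Schubert varieties*, J. Combin. Theory Ser. A 150 (2017), 328–376; arXiv:1510.06060.

[We] J. West, *Generating trees and the Catalan and Schröder numbers*, Discrete Math. 146 (1995), 247–262.
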